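# What stress–strain data determine: sharp thresholds and size-independent rates for model-free inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structure is assembled from independent specimens of a random material whose stress–strain laws are monotone and otherwise unknown. We determine when laboratory data fix the probability distribution of its equilibrium state. With $d$ strain components, $\lfloor d/2\rfloor+1$ strain-controlled measurements per specimen are necessary and sufficient for hyperelastic materials, and $d$ are necessary and sufficient for general monotone materials. At this threshold, one set of $M$ specimens predicts all structures simultaneously, with an error bound independent of their size, geometry and conditioning. For networks ($d=1$) we give an explicit estimator attaining the minimax Wasserstein rate $M^{-1/4}$. We also give an exact formula for the outcome distribution of a network. It differs from the likelihood intersection of Conti, Hoffmann and Ortiz by a determinant that, in general, no choice of local likelihood can absorb.

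## 1. Introduction

Conti, Hoffmann and Ortiz [1] proposed to infer the outcomes of systems made of intrinsically random materials directly from stress–strain data. This programme raises two basic questions. Do such data determine the outcomes at all? If they do, can a fixed amount of data serve for arbitrarily large structures? We answer both for stable materials.

### 1.1 Setting

Fix $d\ge1$ and $0<\lambda<1<\Lambda$. A *law* is a map $s:\mathbb R^d\to\mathbb R^d$, from strain to stress, such that

$$(s(x)-s(x'))\cdot(x-x')\ge\lambda|x-x'|^2,\qquad |s(x)-s(x')|\le\Lambda|x-x'|,\qquad |s(0)|\le\Lambda. \tag{1}$$

A *material* is a Borel probability measure $P$ on the laws, for the topology of locally uniform convergence. It is *hyperelastic* if $s$ is almost surely a gradient. No parametric form is assumed for $s$ or for $P$.

As in [1], a *structure* $\Sigma$ has $m\ge1$ members and $n\ge0$ degrees of freedom. Its constraint set is

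$$E=\Big\{z=(\epsilon_e,\sigma_e)_{e=1}^m:\ \epsilon_e=B_eu+g_e\text{ for some }u\in\mathbb R^n,\ \ \sum_e w_eB_e^T\sigma_e=f\Big\}.$$

Here $w_e>0$, $\sum_e w_e=1$, and the matrix $B$ obtained by stacking the $B_e\in\mathbb R^{d\times n}$ is injective.

Give the members independent laws $s_e\sim P$. There is a unique $z\in E$ with $\sigma_e=s_e(\epsilon_e)$ for all $e$. Its distribution $\nu_P^\Sigma$ is the *outcome distribution*, which we want to infer.

We use the discrete $L^2$ norm $\|z\|^2=\sum_e w_e|z_e|^2$. Let $W_\Sigma(P,Q)$ be the corresponding 2-Wasserstein distance between $\nu_P^\Sigma$ and $\nu_Q^\Sigma$.

Let $\mathbb B_r\subset\mathbb R^d$ be the open ball of radius $r$. Tests cover a bounded range of strains, so error bounds must contain an extrapolation term. We normalize the working range to $\mathbb B_1$ and put

$$\tau_\Sigma(P)^2=\int\sum_e w_e(|\epsilon_e|-1)_+^2\,d\nu_P^\Sigma .$$

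This vanishes if the structure stays in the working range.

Testing each specimen at $k$ prescribed strains reveals the *$k$-point statistics* of $P$. These are the distributions of $(s(x_1),\dots,s(x_k))$ for $x_1,\dots,x_k\in\mathbb R^d$. An unlabelled point cloud corresponds to $k=1$. No finite $k$ determines $P$: perturb a law by $k+1$ disjoint bumps whose signs are either independent or only $k$-wise independent.

### 1.2 Previous results

The deterministic theory is due to Kirchdoerfer and Ortiz [4] and to Conti, Müller and Ortiz [5]. For random materials with a local likelihood $L$, the paper [1] defines the answer to be the normalization of

$$\prod_eL(z_e)\;\mathcal H^{md}|_E, \tag{2}$$

and proves that thermalized empirical approximations converge to it. The best rate I know is in [2]. It is a flat-norm error $O(\varepsilon^{1/2})$ for a fixed structure, given data of resolution $\varepsilon$ weighted by the exact masses of their cells. That paper explicitly sets aside the question of which random experiment produces the data. Prume, Reese and Ortiz [3] compute the approximations by population annealing on a multimodal landscape.

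These works do not prove that (2) is the distribution of the equilibrium of a random structure, and their bounds are not uniform in $m$. The recent set-valued approach [6] bounds worst-case energies rather than outcome distributions.

Several ideas from other fields enter below. Monotone graphs were studied as currents in [8]. The product rule for expected currents of independent random submanifolds is known [7], and Proposition 5 is a version of it for Lipschitz graphs. In econometrics, the slope of a quantile curve is known to be a conditional mean slope [9], and quantile curves reproduce cross-sectional data [10]. With several goods, cross-sections do not identify the average Slutsky matrix [11]. To my knowledge, the thresholds and size-independent rates that follow are new.

### 1.3 Results

Fix one of two classes of materials, and set

$$k_*=\lfloor d/2\rfloor+1\quad\text{(hyperelastic materials)},\qquad k_*=d\quad\text{(all materials)}.$$

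Constants $C$ depend only on $d,\lambda,\Lambda$.

**Theorem 1 (sharp threshold).**

(a) If two materials in the class have the same $k_*$-point statistics, then they have the same outcome distribution in every structure.

(b) If $1\le k<k_*$, there are two materials in the class with the same $k$-point statistics but different outcome distributions for one member under prescribed stress. Their laws can be taken smooth, arbitrarily $C^2$-close to $s(x)=x$, and equal to it near $0$ and outside $\mathbb B_1$.

So point clouds suffice exactly when $d=1$, which covers trusses, circuits and pipe networks. Hyperelastic materials need two measurements per specimen in plane elasticity ($d=3$) and four in three-dimensional elasticity ($d=6$). Below the threshold, no method is consistent, however many specimens are tested.

Let $v(P)\in[0,\infty]$ be the expected total variation of $Ds$ in $\mathbb B_4$. Finiteness of $v(P)$ allows laws with kinks. Constants $C_v$ may also depend on an upper bound for $v$. Put $\theta=1/(4d+12)$.

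**Theorem 2 (size-independent inference).**

(a) Let $P,Q$ be in the class, with $v(P),v(Q)<\infty$. Suppose their $k_*$-point distributions at strains in $\mathbb B_4$ differ by at most $\Delta$ in 1-Wasserstein distance. Then
$$W_\Sigma(P,Q)\le C_v\Delta^\theta+C\tau_\Sigma(P)\qquad\text{for every }\Sigma.$$

(b) There is a procedure that tests $M$ independent specimens at $k_*$ strains each, all in $\mathbb B_4$, and returns a finitely supported material $\hat P$ with the following property. For every $P$ in the class there is a random variable $\mathcal E_M\ge0$ with $\mathbb E\,\mathcal E_M\to0$ and
$$W_\Sigma(P,\hat P)\le \mathcal E_M+C\tau_\Sigma(P)\qquad\text{for all }\Sigma\text{ simultaneously}.$$
If $v(P)<\infty$, then $\mathbb E\,\mathcal E_M\le C_vM^{-\theta}$.

In particular, refining a mesh requires no additional data. Drawing one sample of the prediction takes one deterministic monotone solve.

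The order $1/d$ of the exponent cannot be improved. For the laws $s(x)=x+b$, the problem contains Wasserstein estimation of an arbitrary distribution of $b\in\mathbb B_1$, whose minimax error is at least $cM^{-1/d}$ [16].

For $d=1$, let $F(x,y)=P(s(x)\le y)$, and define the quantile curves $q_t(x)=\inf\{y:F(x,y)\ge t\}$ for $0<t<1$.

**Theorem 3 (networks).** Let $d=1$.

(a) Each $q_t$ is a law. Giving member $e$ the law $q_{U_e}$, with independent uniform $U_e$, produces exactly $\nu_P^\Sigma$.

(b) Suppose $F\in C^1$. Put $L=\partial_yF$, and $c=-\partial_xF/L$ where $L>0$. Then
$$\nu_P^\Sigma\ \propto\ \det\Big(\sum_e w_e\,c(z_e)B_e^TB_e\Big)\prod_eL(z_e)\;\mathcal H^m|_E. \tag{3}$$
If $c(x,\cdot)$ is nonconstant for some $x$, then no continuous local likelihood inserted in (2) gives $\nu^\Sigma_P$ for all structures with $m\le2$.

(c) Let $M$ be a power of two and $0<\delta<1$. The explicit estimator (13), which uses one measurement on each of $M$ specimens, satisfies with probability at least $1-\delta$
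$$W_\Sigma(P,\hat P)\le C\Big(\frac{\log(4/\delta)}M\Big)^{1/4}+C\tau_\Sigma(P)\qquad\text{for all }\Sigma.$$

(d) There is a one-member structure with $\tau_\Sigma=0$ on which every procedure errs by at least $M^{-1/4}/4$, with probability at least $1/4$, for some material. This holds even if the procedure sees the complete laws of the $M$ specimens.

Thus predicting all networks at once costs, up to a constant, no more data than predicting one bar at one known strain. Formula (3) reduces to (2) when $c$ is constant, as it is for the sliding Gaussians in [1, 3]. It already differs from (2) for a random elastic modulus.

## 2. Deterministic stability

**Lemma 4.** For any laws $s_e$, the equilibrium $z$ exists, is unique, and depends continuously on $(f,g)$. If $z'$ is the equilibrium of the same structure with laws $s'_e$, then

$$\|z-z'\|^2\le C\sum_e w_e|s_e(\epsilon_e)-s'_e(\epsilon_e)|^2 .$$

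*Proof.* The map $G_g(u)=\sum_e w_eB_e^Ts_e(B_eu+g_e)$ is Lipschitz in $(u,g)$ and strongly monotone in $u$, uniformly in $g$. Hence $G_g$ is a bi-Lipschitz bijection of $\mathbb R^n$, and $G_g^{-1}(f)$ is continuous in $(f,g)$.

Any two points of $E$ satisfy the virtual work identity

$$\sum_e w_e(\sigma_e-\sigma_e')\cdot(\epsilon_e-\epsilon_e')=0. \tag{4}$$

Put $r_e=s_e(\epsilon_e)-s_e'(\epsilon_e)$, so that $\sigma_e-\sigma'_e=r_e+s_e'(\epsilon_e)-s_e'(\epsilon_e')$. Then (1) and (4) give $\lambda\|\epsilon-\epsilon'\|\le\|r\|$, and therefore $\|\sigma-\sigma'\|\le(1+\Lambda/\lambda)\|r\|$. ∎

We often drop $\Sigma$ from the notation. For materials $P,R$ and $0\le p\le1$,

$$|\tau(P)-\tau(R)|\le W(P,R),\qquad W\big(P,(1-p)P+pR\big)\le C\sqrt p\,(1+\tau(P)). \tag{5}$$

The first bound is Minkowski's inequality. For the second, replace each $s_e$ independently, with probability $p$, by a sample from $R$. The replacement decisions are independent of the original strains, and $|s(x)-s'(x)|\le2\Lambda(1+|x|)$. Now apply Lemma 4.

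## 3. The mean current and the proof of Theorem 1(a)

Use coordinates $(x,y)$ for strain and stress. A *test form* is a smooth differential form on $\mathbb R^{2d}$ whose support is bounded in $x$. For a test $d$-form $\omega$ define

$$T_s(\omega)=\int_{\mathbb R^d}(\mathrm{id},s)^*\omega,\qquad T_P(\omega)=\int T_s(\omega)\,dP(s).$$

We call $T_P$ the *mean current*. Since $|s(x)|\le\Lambda(1+|x|)$, test forms can be cut off at large $y$ without changing these values. Stokes' theorem and mollification of $s$ give $T_s(d\eta)=0$ for every test $(d-1)$-form $\eta$.

Up to signs, the components of $T_P$ are the signed Radon measures

$$\mu_{P,\mathfrak m}(\phi)=\mathbb E\int\phi(x,s(x))\,\mathfrak m(Ds(x))\,dx ,$$

where $\mathfrak m$ runs over the minors of orders $0,\dots,d$. The minor of order $0$ is $1$.

**Proposition 5.** If $T_P=T_Q$, then $\nu_P^\Sigma=\nu_Q^\Sigma$ for every $\Sigma$.

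*Proof.* Fix $w$ and $B$. Let $z(f,g)$ be the equilibrium, and let $\phi(f,g,z)$ be continuous with compact support.

For almost every $(u,g)$, each $s_e$ is differentiable at $x_e=B_eu+g_e$. At such points $DG_g=\sum_e w_eB_e^TDs_e(x_e)B_e$ has positive definite symmetric part, so its determinant is positive. Substituting $f=G_g(u)$ and then $g=x-Bu$ gives

$$\iint\phi(f,g,z(f,g))\,df\,dg=\int\psi\big((x_e,s_e(x_e))_e\big)\det\Big(\sum_e w_eB_e^TDs_e(x_e)B_e\Big)dx, \tag{6}$$

where, for $z=(x_e,y_e)_e$,

$$\psi(z)=\int\phi\Big(\sum_e w_eB_e^Ty_e,\ x-Bu,\ z\Big)du .$$

Because $B$ is injective, $\psi$ is continuous with compact support. If $n=0$, omit the integrals in $f$ and $u$ and read the determinant as $1$.

By Cauchy–Binet, the determinant in (6) is a fixed linear combination of minors of the block diagonal matrix $\operatorname{diag}(Ds_e(x_e))$. Each such minor is either identically zero or a product $\pm\prod_e\mathfrak m_e(Ds_e(x_e))$. By independence, the expectation of (6) is the corresponding linear combination of the integrals

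$$\int\psi\;d(\mu_{P,\mathfrak m_1}\otimes\dots\otimes\mu_{P,\mathfrak m_m}).$$

It therefore depends only on $T_P$.

Consequently, for each $\varphi\in C_c(\mathbb R^{2md})$, the functions $(f,g)\mapsto\mathbb E\,\varphi(z(f,g))$ for $P$ and for $Q$ agree almost everywhere. They are continuous by Lemma 4, so they agree everywhere. ∎

Measurements at $k_*$ nearby strains reveal $Ds$ in only $k_*-1$ directions on any one specimen. The next lemma lets us combine directions measured on different specimens.

**Lemma 6.** Let $r=k_*-1$, and let $K$ range over the $d\times d$ matrices, symmetric in the hyperelastic case. Every minor of $K$ of order $j\le d-1$ is a finite sum of functions $p(KV)$, with $V\in\mathbb R^{d\times r}$ and $p$ a polynomial.

*Proof.* The case $j=0$ is trivial. In the general class, the minor depends on $j\le r$ columns of $K$.

In the hyperelastic class we have $j\le2r$. Symmetry gives

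$$a\cdot Ka-b\cdot Kb=(a+b)\cdot K(a-b).$$

Hence, for arbitrary vectors $a_i$ and numbers $t_1,\dots,t_r>0>t_{r+1},\dots,t_{2r}$, the polynomial

$$\Pi_t(K)=\Big(\sum_{i=1}^{2r}t_i\,a_i\cdot Ka_i\Big)^j$$

has the form $p(KV)$.

Suppose a linear functional on the homogeneous polynomials of degree $j$ annihilates all these $\Pi_t$. Its value on $\Pi_t$ is a polynomial in $t$ that vanishes on an open orthant, and hence vanishes identically. The coefficient of $t_1\cdots t_j$ shows that the functional annihilates $\prod_{i\le j}a_i\cdot Ka_i$.

The forms $K\mapsto a\cdot Ka$ span the linear forms on symmetric matrices. So these products span the homogeneous polynomials of degree $j$, and the functional is zero. The $\Pi_t$ therefore span that space. ∎

The minor of order $d$ can be removed by Stokes' theorem. If $\omega$ contains the term $\phi\,dy_1\wedge\dots\wedge dy_d$, put $\Phi=\int_0^{y_1}\phi\,dy_1$. The form $\omega-d(\Phi\,dy_2\wedge\dots\wedge dy_d)$ has no such term, and $T_s$ takes the same value on it.

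Together with Lemma 6, this gives fixed polynomials $p_l$ and matrices $V_l$, with columns of length at most $1$, such that

$$T_s(\omega)=\sum_{l=1}^{l_0}\int\phi_l^\omega(x,s(x))\;p_l\big(Ds(x)V_l\big)\,dx \tag{7}$$

for every law in the class. The functions $\phi_l^\omega$ depend linearly on $\omega$, vanish for $x$ outside the projection of $\operatorname{supp}\omega$, and satisfy

$$\|\phi_l^\omega\|_{C^1(\{|y|\le4\Lambda\})}\le C\|\omega\|_{C^2}. \tag{8}$$

For $0<t\le1$, let $D_l^ts(x)$ be the matrix with columns $(s(x+ta)-s(x))/t$, where $a$ runs over the columns of $V_l$. Define $T_P^t$ by replacing $Ds(x)V_l$ with $D_l^ts(x)$ in (7) and taking the expectation.

*Proof of Theorem 1(a).* Each integrand in $T_P^t$ involves $s$ at only $k_*$ points, so $T_P^t$ is determined by the $k_*$-point statistics. By Rademacher's theorem and dominated convergence, $T_P^t(\omega)\to T_P(\omega)$ as $t\to0$. Apply Proposition 5. ∎

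## 4. Proof of Theorem 1(b)

We use the Fourier method for constructing measures with equal projections; compare [12].

Fix $x_0$ with $|x_0|=1/2$, and $\chi\in C_c^\infty(\mathbb B_1\setminus\{0\})$ equal to $1$ near $x_0$. We define laws $s_H$ indexed by a small matrix $H$.

*Hyperelastic class.* Here $2k\le d$. Let $H=\begin{pmatrix}H_{00}&b^T\\ b&K\end{pmatrix}$ be symmetric, with indices $0,\dots,d$. Put $\bar x=(1,x-x_0)$ and

$$s_H(x)=x+\tfrac12\nabla\big(\chi(x)\,\bar x\cdot H\bar x\big).$$

Let $\mathcal D=\det(\partial_{ij})$, where $\partial_{ij}=\frac{1+\delta_{ij}}2\,\partial/\partial H_{ij}$.

*General class.* Here $k<d$. Let $H\in\mathbb R^{d\times d}$, let $b$ be its first column, and let $K$ be $H$ with its first column replaced by zero. Let $\bar x$ be $x-x_0$ with its first entry replaced by $1$. Put

$$s_H(x)=x+\chi(x)H\bar x .$$

Let $\mathcal D=\det(\partial_{ij})$, where $\partial_{ij}=\partial/\partial H_{ij}$.

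In both cases:

- $s_H$ is a law in the class for small $H$;
- for fixed $x$, the value $s_H(x)$ is a function of $H\bar x$;
- $s_H(x)=x+b+K(x-x_0)$ near $x_0$;
- $\mathcal D e^{A:H}=(\det A)\,e^{A:H}$ for $A$ in the same matrix space as $H$.

Let $\rho$ be the uniform probability density on a small ball of matrices centred at $0$. Let $\varphi\ge0$ be smooth, nonzero and compactly supported inside that ball. For small $\eta>0$, the function $\rho+\eta\mathcal D\varphi$ is also a probability density. Let $P$ and $Q$ be the distributions of $s_H$ under these two densities.

*The statistics agree.* The characteristic function of $(H\bar x_1,\dots,H\bar x_k)$ at $(\xi_1,\dots,\xi_k)$ is $\mathbb E\,e^{iA:H}$. Here $A=\sum_j\xi_j\otimes\bar x_j$, symmetrized in the hyperelastic case. Its rank is at most $2k<d+1$ in the hyperelastic case, and at most $k<d$ in the general case. So $\det A=0$, and integration by parts gives $\int e^{iA:H}\mathcal D\varphi\,dH=0$.

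*The outcomes differ.* Take one member with $B=I$, $g=0$ and $f=x_0$. For small $H$ its strain satisfies

$$\epsilon-x_0=-(I+K)^{-1}b .$$

Consider the observable $O(H)=|\epsilon-x_0|^2$ in the hyperelastic case, and $O(H)=(\epsilon-x_0)_1$ in the general case. The Taylor term of $O$ whose degree equals the order of $\mathcal D$ is, respectively, a nonzero multiple of

$$b\cdot K^{d-1}b=\sum_{i_1,\dots,i_d\ge1}H_{0i_1}H_{i_1i_2}\cdots H_{i_d0}$$

or of

$$(K^{d-1}b)_1=\sum_{i_1,\dots,i_{d-1}\ge2}H_{1i_1}H_{i_1i_2}\cdots H_{i_{d-1}1}.$$

Each monomial describes a closed walk on the indices. Expand $\mathcal D=\sum_\pi\operatorname{sgn}(\pi)\prod_i\partial_{i\pi(i)}$. Applied to such a monomial, $\prod_i\partial_{i\pi(i)}$ gives a positive number if the pairs $(i,\pi(i))$ are exactly the edges of the walk, counted with multiplicity and unordered in the symmetric case. Otherwise it gives zero.

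A walk is connected, so only permutations consisting of a single cycle contribute. They all have the same sign, and the walk visiting the indices in order does contribute. Hence $\mathcal DO(0)\ne0$.

If the ball is small enough, $\mathcal DO$ has constant sign on it. Then

$$\mathbb E_QO-\mathbb E_PO=\pm\eta\int\varphi\,\mathcal DO\,dH\neq0 .\qquad∎$$

This discrepancy does not average out in large structures. For $m$ members under the same prescribed stress, the spatial average of the observable converges to different constants under $P$ and $Q$.

## 5. Size-independent stability

Estimating the products of measures in Proposition 5 directly would give constants growing with $m$. We instead modify $P$ and $Q$ slightly so that their mean currents become exactly equal. Lemma 4 then controls the cost of the modification uniformly in $\Sigma$.

The auxiliary laws in this section satisfy (1) with other constants, depending only on $d,\lambda,\Lambda$. Lemma 4, (5) and Proposition 5 apply to them. They need not be gradients.

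Define

$$\|T\|_*=\sup\big\{|T(\omega)|:\ \omega\text{ smooth, compactly supported in }\mathbb B_3\times\mathbb R^d,\ \|\omega\|_{H^{d+3}}\le1\big\}.$$

This is the norm of the dual of a separable Hilbert space. By the Sobolev embedding in $\mathbb R^{2d}$, we have $\|\omega\|_{C^2}\le C\|\omega\|_{H^{d+3}}$.

**Proposition 7.** For all materials $P,Q$ and all $\Sigma$,

$$W_\Sigma(P,Q)\le C\|T_P-T_Q\|_*^{1/(2d+6)}+C\tau_\Sigma(P).$$

The proof uses three lemmas.

**Lemma 8 (locality).** If $T_P=T_Q$ on $\mathbb B_2\times\mathbb R^d$, then $W(P,Q)\le C\tau(P)$.

*Proof.* Choose $\chi\in C_c^\infty(\mathbb B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathbb B_{3/2}$. Choose a smooth convex radial function $\Gamma$ with bounded Hessian, vanishing on $\mathbb B_1$, such that

$$D^2\Gamma\ge(\lambda+3\Lambda\|\nabla\chi\|_\infty)I\quad\text{outside }\mathbb B_{3/2}.$$

Put $\tilde s=\chi s+\nabla\Gamma$. Its derivative $\chi Ds+s\otimes\nabla\chi+D^2\Gamma$ is bounded and has symmetric part at least $\lambda I$. Also $|\tilde s(x)-s(x)|\le C(|x|-1)_+$.

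Let $\tilde P,\tilde Q$ be the resulting materials. Lemma 4, with the residual evaluated at the equilibria for $P$ and for $\tilde Q$ respectively, gives

$$W(P,\tilde P)\le C\tau(P),\qquad W(\tilde Q,Q)\le C\tau(\tilde Q).$$

Let $\Theta(x,y)=(x,\chi(x)y+\nabla\Gamma(x))$, and take $\chi_1\in C_c^\infty(\mathbb B_2)$ equal to $1$ near $\operatorname{supp}\chi$. Then

$$T_{\tilde s}(\omega)=T_s\big(\Theta^*(\chi_1\omega)\big)+T_{\tilde s}\big((1-\chi_1)\omega\big),$$

and the last term does not depend on $s$. Hence $T_{\tilde P}=T_{\tilde Q}$, and Proposition 5 gives $\nu_{\tilde P}=\nu_{\tilde Q}$. Finally, $\tau(\tilde Q)=\tau(\tilde P)\le C\tau(P)$ by (5). ∎

The next lemma is the Poincaré lemma along fibres [13], with the estimate we need.

**Lemma 9.** Let $\alpha$ be a closed smooth $d$-form on $\mathbb B_r\times\mathbb R^d$, supported in $\mathbb B_r\times[-a,a]^d$. Suppose its integral over each fibre $\{x\}\times\mathbb R^d$ is zero. Then $\alpha=d\gamma$, where $\gamma$ is smooth, supported in the same set, and $\|\gamma\|_{C^1}\le C(d,a)\|\alpha\|_{C^1}$.

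*Proof.* Let $t$ be one of the $y$-coordinates. Write $\alpha=\beta+dt\wedge\eta$, with $\beta$ and $\eta$ free of $dt$. Fix a smooth function $\zeta(t)$ supported in $[-a,a]$ with integral $1$, and put $\bar\eta=\int\eta\,dt$.

Closedness gives $\partial_t\beta=d'\eta$, where $d'$ is the exterior derivative in the other variables. Hence $\bar\eta$ is closed, and

$$\alpha=d\Big(\int_{-\infty}^t(\eta-\zeta\bar\eta)\,dt'\Big)+\zeta\,dt\wedge\bar\eta .$$

If $\bar\eta=d\gamma'$, the last term equals $-d(\zeta\,dt\wedge\gamma')$. So it suffices to repeat the step for $\bar\eta$ with the next $y$-coordinate. After $d$ steps the remainder is the fibre integral, which is zero. Every operation preserves the support condition and is bounded in $C^1$. ∎

The key step is that every compactly supported exact form is a multiple of the difference of two mean currents.

**Lemma 10.** Let $\gamma$ be a smooth $(d-1)$-form supported in a ball $\mathcal B\subset\mathbb R^{2d}$ centred at $0$, with radius depending only on $d,\lambda,\Lambda$. There are materials $R_\pm$ and a number $0\le\kappa\le C\|\gamma\|_{C^1}$ such that

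$$\int\omega\wedge d\gamma=\kappa\,(T_{R_+}-T_{R_-})(\omega)\qquad\text{for all compactly supported }\omega.$$

*Proof.* First consider any smooth map $\Psi(x,y)=y-x+N(x,y)$ with $\operatorname{Lip}N\le1/5$. By the contraction principle, each level set $\{\Psi=b\}$ is the graph of a map $s_{\Psi,b}$ defined on $\mathbb R^d$.

Increments along this graph satisfy $|\Delta y-\Delta x|\le\frac15(|\Delta x|+|\Delta y|)$, and hence $|\Delta y-\Delta x|\le\frac12|\Delta x|$. So $s_{\Psi,b}$ is $\frac12$-strongly monotone and $\frac32$-Lipschitz. Moreover $|s_{\Psi,b}(0)|\le\frac54(|b|+|N(0,0)|)$.

The map $(x,y)\mapsto(x,\Psi(x,y))$ is an orientation-preserving diffeomorphism. Therefore

$$\int\omega\wedge d\Psi_1\wedge\dots\wedge d\Psi_d=\int_{\mathbb R^d}T_{s_{\Psi,b}}(\omega)\,db. \tag{9}$$

Now let $A:\mathbb R^{2d}\to\mathbb R^d$ range over the linear maps within $1/10$, in operator norm, of $(x,y)\mapsto y-x$. The forms $dA_2\wedge\dots\wedge dA_d$ span the constant $(d-1)$-forms. Indeed, a functional annihilating them defines a polynomial in $A$ that vanishes on an open set, and hence for all $A$.

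Fix $A^1,\dots,A^{j_0}$ giving a basis, and write

$$\gamma=\sum_j r_j\,dA^j_2\wedge\dots\wedge dA^j_d .$$

For $d=1$ the wedge product is $1$. We may assume $\gamma\ne0$. Put $\kappa_0=10\max_j\|r_j\|_{C^1}$ and $\Psi^j=A^j+(r_j/\kappa_0,0,\dots,0)$. Then

$$d\gamma=\kappa_0\sum_j\big(d\Psi_1^j\wedge\dots\wedge d\Psi^j_d-dA^j_1\wedge\dots\wedge dA_d^j\big),$$

and (9) applies to each $\Psi^j$ and each $A^j$.

All the sets $\Psi^j(\mathcal B)$ and $A^j(\mathcal B)$ lie in a fixed ball $\mathcal B'\subset\mathbb R^d$. For $b\notin\mathcal B'$, the level sets of $\Psi^j$ and $A^j$ coincide, so their contributions cancel.

Take $(j,b)$ uniform on $\{1,\dots,j_0\}\times\mathcal B'$. Let $R_+$ and $R_-$ be the distributions of $s_{\Psi^j,b}$ and $s_{A^j,b}$. The claim holds with $\kappa=\kappa_0j_0|\mathcal B'|$. ∎

*Proof of Proposition 7.* Let $h=\|T_P-T_Q\|_*^{1/(2d+6)}$. If $h=0$, use Lemma 8. If $h>1/2$, use (5) with $p=1$. So assume $0<h\le1/2$.

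*Step 1: smoothing.* Translate the graph of each law by an independent random vector in $\mathbb R^{2d}$ with density $\rho_h$, a standard mollifier of radius $h$. Call the resulting materials $P_1,Q_1$. Each law changes uniformly by at most $Ch$, so Lemma 4 gives

$$W(P,P_1)+W(Q,Q_1)\le Ch.$$

We have $(T_{P_1}-T_{Q_1})(\omega)=\int\omega\wedge\alpha$ for a smooth $d$-form $\alpha$. Its coefficients at $z\in\mathbb R^{2d}$ are $\pm(T_P-T_Q)(\rho_h(z-\cdot)\,dz_I)$, where $dz_I$ runs over the coordinate $d$-forms.

The form $\alpha$ is closed because $T_s(d\eta)=0$. Its fibre integrals vanish because $T_s(\phi(x)\,dx)=\int\phi\,dx$ for every $s$. Over $\mathbb B_{5/2}$ it is supported in $|y|\le C$, and

$$\|\alpha\|_{C^1(\mathbb B_{5/2}\times\mathbb R^d)}\le C\|\rho_h\|_{H^{d+4}}\|T_P-T_Q\|_*\le Ch^{-2d-4}h^{2d+6}=Ch^2 .$$

*Step 2: exact correction.* Apply Lemma 9 over $\mathbb B_{5/2}$. Multiply the resulting $\gamma$ by a fixed function in $C_c^\infty(\mathbb B_{5/2})$ equal to $1$ on $\mathbb B_2$, and apply Lemma 10. We obtain $R_\pm$ and $\kappa\le Ch^2$ with

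$$T_{P_1}-T_{Q_1}=\kappa(T_{R_+}-T_{R_-})\quad\text{on }\mathbb B_2\times\mathbb R^d .$$

The materials

$$P_2=\frac{P_1+\kappa R_-}{1+\kappa},\qquad Q_2=\frac{Q_1+\kappa R_+}{1+\kappa}$$

therefore have the same mean current there. By Lemma 8, $W(P_2,Q_2)\le C\tau(P_2)$.

*Step 3: summing the errors.* By (5) with $p=1$, every material $R$ in this proof satisfies $1+\tau(R)\le C(1+\tau(P))$. Step 1 and (5) with $p=\kappa/(1+\kappa)$ then give

$$W(P,P_2)+W(Q,Q_2)\le Ch(1+\tau(P)).$$

In particular $\tau(P_2)\le C(h+\tau(P))$. The triangle inequality gives $W(P,Q)\le C(h+\tau(P))$. ∎

### Proof of Theorem 2

By (7) and (8),

$$\|T_P^t-T_P\|_*\le C\sum_l\mathbb E\int_{\mathbb B_3}|D_l^ts-Ds\,V_l|\,dx. \tag{10}$$

The right side tends to zero as $t\to0$, by dominated convergence. It is at most $Ct\,v(P)$, by the $L^1$ translation estimate for functions of bounded variation.

(a) For fixed $x\in\mathbb B_3$ and $\|\omega\|_{H^{d+3}}\le1$, each integrand of $T^t_P(\omega)$ is a function of $k_*$ stresses $y_0,\dots,y_{k_*-1}$. By (8), it is $C/t$-Lipschitz on the convex set

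$$\{|y_0|\le4\Lambda,\ \ |y_j-y_0|\le\Lambda t\text{ for all }j\},$$

which carries both $k_*$-point distributions. Hence $\|T_P^t-T_Q^t\|_*\le C\Delta/t$, and

$$\|T_P-T_Q\|_*\le C_v(t+\Delta/t).$$

For $0<\Delta\le1$, take $t=\sqrt\Delta$ and apply Proposition 7. For $\Delta=0$, let $t\to0$. For $\Delta>1$, use (5).

(b) Put $t=M^{-1/2}$. For specimen $i$, with law $s_i$, choose $X_i\in\mathbb B_3$ and $l_i\in\{1,\dots,l_0\}$ uniformly and independently. Measure the stress at $X_i$, and at $X_i+ta$ for each column $a$ of $V_{l_i}$. These $k_*$ measurements determine the functional

$$Z_i(\omega)=l_0|\mathbb B_3|\;\phi_{l_i}^\omega(X_i,s_i(X_i))\;p_{l_i}\big(D_{l_i}^ts_i(X_i)\big).$$

The $Z_i$ are independent, have mean $T_P^t$, and satisfy $\|Z_i\|_*\le C$. Since $\|\cdot\|_*$ is a Hilbert norm, their average $\bar Z$ satisfies

$$\mathbb E\|\bar Z-T_P^t\|_*^2\le C/M. \tag{11}$$

The set of all $T_s$ is totally bounded in $\|\cdot\|_*$. To see this, note that these functionals are uniformly bounded by the supremum norm of $\omega$ on a fixed compact set. Restriction from $H^{d+3}$ to the continuous forms on that set is a compact operator, and so is its adjoint.

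Choose, in advance, finitely many laws in the class whose currents are $M^{-1/2}$-dense among the currents of laws in the class. Let $\hat P$ be a mixture of them minimizing $\|T_{\hat P}-\bar Z\|_*$. This is a finite convex least-squares problem. Break ties by the least Euclidean norm of the weights.

Some mixture has mean current within $M^{-1/2}$ of $T_P$. Therefore

$$\|T_{\hat P}-T_P\|_*\le2\|\bar Z-T_P\|_*+M^{-1/2}. \tag{12}$$

Set $\mathcal E_M=C\|T_{\hat P}-T_P\|_*^{1/(2d+6)}$. Proposition 7, the bounds (10)–(12) and Jensen's inequality give all the claims. ∎

## 6. Networks: proof of Theorem 3

Put $\psi(r)=\min(\lambda r,\Lambda r)$. For $d=1$, the first two conditions in (1) are equivalent to

$$s(x')\ge s(x)+\psi(x'-x)\qquad\text{for all }x,x'.$$

### Part (a)

This inequality passes to quantiles, and so does $|s(0)|\le\Lambda$. Thus each $q_t$ is a law. For uniform $U$, the random law $q_U$ has the same one-point statistics as $s$. Apply Theorem 1(a).

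### Part (b)

The component of $T_P$ for the minor $1$ is $L\,dx\,dy$. For the other component, let $\phi\in C_c^\infty(\mathbb R^2)$. The derivative of $x\mapsto\int_{s(x)}^\infty\phi(x,y)\,dy$ has integral zero. Hence

$$\mathbb E\int\phi(x,s(x))s'(x)\,dx=\iint F\,\partial_x\phi\,dx\,dy=-\iint\phi\,\partial_xF\,dx\,dy .$$

It follows that $\lambda L\le-\partial_xF\le\Lambda L$, and that this component is $cL\,dx\,dy$.

The determinant in (6) is affine in each $s_e'$. So the expectation of (6) equals $\int\psi_\phi(z)\mathcal J(z)\,dz$, where $\psi_\phi$ is the function called $\psi$ there and $\mathcal J$ is the density in (3). The function $\mathcal J$ is a polynomial in the $\nabla F(z_e)$, hence continuous.

Apply Fubini's theorem along the linear surjection

$$(u,x,y)\mapsto(f,g)=\Big(\sum_ew_eB_e^Ty_e,\ x-Bu\Big).$$

Its fibres project bijectively onto the constraint sets $E$, with constant Jacobian. This gives (3), tested against any function in $C_c$, for almost every $(f,g)$. Continuity extends it to every $(f,g)$.

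Now suppose a continuous likelihood $\tilde L$ makes (2) correct for all structures with $m\le2$. One member with prescribed strain $x$ forces $\tilde L(x,\cdot)=a(x)L(x,\cdot)$ with $a(x)>0$.

Take two equally weighted members in series, so that $\epsilon_1=x+u$, $\epsilon_2=x-u$ and $\sigma_1=\sigma_2=y$. Compare the continuous densities (2) and (3) at $u=0$. As functions of $y$, the quantities $c(x,y)L(x,y)^2$ and $L(x,y)^2$ must be proportional. So $c(x,\cdot)$ is constant, which proves (b).

For an example, take $s(x)=Kx+b$, where $K$ and $b$ are independent with smooth densities supported in $[\lambda,\Lambda]$ and $[-1,1]$. Then $c(x,y)=\mathbb E[K\mid Kx+b=y]$. This is nonconstant for every $x\neq0$, because $\operatorname{Cov}(K,Kx+b)\ne0$.

### Part (c)

*The estimator.* Let $M=2^J$. Let $x_1,\dots,x_M$ be the midpoints of $M$ equal subintervals of $[-1,1]$, and measure $Y_i=s_i(x_i)$.

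A dyadic subinterval $I$ of level $j\in\{0,\dots,J\}$ has length $2^{1-j}$ and contains $M2^{-j}$ of the $x_i$. Put

$$\eta_I=\eta_j=\Big(\frac{2^{j-1}\log(4^{j+1}/\delta)}M\Big)^{1/2}.$$

Writing $\operatorname{Quant}_p$ for the lower empirical $p$-quantile, define

$$\hat q_t(x)=\max\Big\{\psi(x)-\Lambda,\ \ \max_{I:\ \eta_I<t}\ \operatorname{Quant}_{t-\eta_I}\big(Y_i+\psi(x-x_i):x_i\in I\big)\Big\}. \tag{13}$$

Let $\hat P$ be the distribution of $\hat q_U$ for uniform $U$. This is a multiscale confidence envelope in the spirit of [14]. One evaluation costs $O(M\log M)$ operations.

Maxima and order statistics of functions with slopes in $[\lambda,\Lambda]$ again have slopes in $[\lambda,\Lambda]$. Also $Y_i+\psi(-x_i)\le s_i(0)\le\Lambda$. So each $\hat q_t$ is a law.

*Step 1: a good event.* We may represent the data as $Y_i=q_{\xi_i}(x_i)$, with independent uniform $\xi_i$.

The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [15] states that an empirical distribution function of $N$ independent samples has uniform error greater than $\eta$ with probability at most $2e^{-2N\eta^2}$. We have $\sum_j2^j\cdot2\delta\,4^{-j-1}\le\delta$. So with probability at least $1-\delta$, the sample $(\xi_i:x_i\in I)$ has uniform error at most $\eta_I$ for every $I$.

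Fix data in this event. For $t>\eta_I$, the empirical $(t-\eta_I)$-quantile of that sample lies in $[t-2\eta_I,t]$. Moreover,

$$q_{\xi_i}(x)-\Lambda|x-x_i|\le Y_i+\psi(x-x_i)\le q_{\xi_i}(x).$$

Taking quantiles gives $\hat q_t\le q_t$ everywhere. Using the interval of level $j$ containing $x$, it also gives

$$\hat q_t(x)\ge q_{t-2\eta_j}(x)-2\Lambda2^{-j}\qquad(|x|\le1,\ t>2\eta_j). \tag{14}$$

*Step 2: the response of one member is monotone.* Couple the true and estimated structures by using the laws $q_{U_e}$ and $\hat q_{U_e}$. By (a), the first has outcome distribution $\nu_P^\Sigma$.

Fix $e$ and all $U_{e'}$ with $e'\ne e$. Let $\epsilon(t)$ be the strain of member $e$ in the first structure when $U_e=t$. For $t'<t$, identity (4) and monotonicity of the other members give

$$\big(q_t(\epsilon(t))-q_{t'}(\epsilon(t'))\big)\big(\epsilon(t)-\epsilon(t')\big)\le0 .$$

If $\epsilon(t)>\epsilon(t')$, both factors would be positive. So $\epsilon(t)$ is nonincreasing, and so is its projection $x(t)$ onto $[-1,1]$.

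Put $\varphi(t)=q_t(x(t))-\Lambda x(t)\in[-3\Lambda,3\Lambda]$. The function $x\mapsto q_{t'}(x)-\Lambda x$ is nonincreasing. Hence, for $t'<t$,

$$0\le q_t(x(t))-q_{t'}(x(t))\le\varphi(t)-\varphi(t'). \tag{15}$$

*Step 3: summing over scales.* Let $r(t)=q_t(x(t))-\hat q_t(x(t))\in[0,4\Lambda]$. By (14) and (15),

$$(r(t)-2\Lambda2^{-j})_+\le\varphi(t)-\varphi(t-2\eta_j)\qquad\text{for }t>2\eta_j .$$

Integrate this, and use $r\le4\Lambda$ for the remaining $t$, to get

$$\int_0^1(r-2\Lambda2^{-j})_+\,dt\le20\Lambda\eta_j .$$

Now write $r^2=2\int_0^{4\Lambda}(r-a)_+\,da$. Split the range of $a$ into $[0,2\Lambda/M]$ and the intervals $[2\Lambda2^{-j},4\Lambda2^{-j}]$ for $0\le j\le J$. This gives

$$\int_0^1r^2\,dt\le\frac CM+C\sum_{j=0}^J2^{-j}\eta_j\le C\Big(\frac{\log(4/\delta)}M\Big)^{1/2}.$$

Finally, $|q_t(\epsilon(t))-\hat q_t(\epsilon(t))|\le r(t)+\Lambda(|\epsilon(t)|-1)_+$. Square this, average over all the $U$'s, and sum over $e$ with weights $w_e$. Lemma 4 then proves (c). The good event did not depend on $\Sigma$.

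### Part (d)

Take one member at prescribed strain $0$, and the laws $s(x)=x+b$ with $b\in\{0,1\}$. Compare the two materials with $\Pr(b=1)=\frac12$ and $\Pr(b=1)=\frac12+a$, where $a=1/(4\sqrt M)$. Their outcome distributions are at distance $\sqrt a=M^{-1/4}/2$.

The Kullback–Leibler divergence between their $M$-fold products is at most $4Ma^2=1/4$. By Pinsker's inequality, the total variation distance is less than $1/2$.

A prediction cannot be at distance less than $M^{-1/4}/4$ from both outcome distributions. So the two failure probabilities sum to at least $1/2$, and one of them is at least $1/4$. ∎

## 7. Scope

The theorems assume independent members, as in the local material setting of [1], and stable laws in the sense of (1). Softening and fracture are not covered. Random loads independent of the material are covered by conditioning. The fit in Theorem 2(b) is performed once for all structures, but I do not claim that it runs in polynomial time or that the exact value of $\theta$ is optimal.

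The threshold $k_*$ concerns tests at prescribed strains, and Proposition 5 suggests an alternative protocol. Load each specimen once, under a recorded condition $\sigma+K\epsilon=f$, and call the resulting state $z_{K,f}$. The change of variables used in (6) gives

$$\int\mathbb E\,\phi(z_{K,f})\,df=\mathbb E\int\phi(x,s(x))\det(K+Ds(x))\,dx .$$

The right side is a polynomial in $K$ whose coefficients are, up to sign, the components of $T_P$. Hence one measurement per specimen determines all outcome distributions in every dimension, provided $f$ and the machine stiffness $K$ are varied and recorded, with $K$ ranging over a neighbourhood of $I$ in $\mathbb R^{d\times d}$.
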